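\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\mad}{mad}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\ch}{\chi_{\ell}}
\newcommand{\pack}{\chi^{\star}_{\ell}}

\title{Packing list colorings of $k$-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{packing} of a $K$-list assignment $L$ is a set of $K$ proper $L$-colorings that together use every color of every list. Packings give the strongest form of flexibility, since one of the $K$ colorings satisfies a $\frac1K$-fraction of any weighted request. The List Packing Conjecture of Cambie, Cames van Batenburg, Davies, and Kang asserts that on a $k$-choosable graph, lists of size $O(k)$ guarantee a packing. The best previous bound was exponential in $k$.

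We prove that lists of size $O(k^2)$ suffice. We also prove that lists of size $O(k+\log\Delta)$ suffice, where $\Delta$ is the maximum degree. This proves the conjecture for all regular graphs. Finally, we show that every $k$-choosable graph has a fractional packing from lists of size $O(k\log k)$ and is flexibly $2k$-choosable. The last statement also holds for DP-coloring.
\end{abstract}

\section{Introduction}
\subsection{Background}

All graphs in this paper are finite and simple. A \emph{$K$-list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of $K$ colors, and an \emph{$L$-coloring} is a proper coloring $\phi$ with $\phi(v)\in L(v)$ for all $v$. Following Vizing~\cite{Viz} and Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, we call $G$ \emph{$k$-choosable} if every $k$-list assignment admits such a coloring. The least such $k$ is denoted $\ch(G)$.

Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} asked when a list coloring can also respect many preferences. Suppose that some vertices each \emph{request} one color from their lists. The graph is \emph{$\epsilon$-flexibly $K$-choosable} if, for all $K$-list assignments and all requests, some list coloring grants at least an $\epsilon$-fraction of the requests. They proved that $d$-degenerate graphs are $\epsilon(d)$-flexibly $(d+2)$-choosable. The value of $\epsilon(d)$ was improved by Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP} and then by Adak et al.~\cite{Adak}. Bi and Bradshaw~\cite{BB} showed that graphs with maximum average degree below $3$ are flexibly $3$-choosable.

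The same questions arise for the \emph{DP-coloring} of Dvo\v{r}\'ak and Postle~\cite{DP}. In a \emph{$K$-cover} of $G$, every vertex has a list of size $K$, and every edge $uv$ carries a matching between $L(u)$ and $L(v)$ whose pairs are said to \emph{conflict}. A coloring selects one color from each list and contains no conflicting pair. The graph is \emph{DP $k$-colorable} if every $k$-cover has a coloring; such a graph is $k$-choosable. Bradshaw, Choi, and Kostochka~\cite{BCK} proved that multigraphs with maximum average degree below $3$ are $\frac15$-flexibly DP $3$-colorable unless they contain a member of an explicit family.

Each of these theorems relies on the sparsity of a particular class. In this paper, we ask what follows from colorability alone. Some extra colors are necessary: even cycles are not flexibly $2$-choosable~\cite{DNP}, and there are $2$-degenerate graphs that are not flexibly DP $3$-colorable~\cite{BCK}.

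\subsection{Weighted flexibility and packings}

A graph is \emph{weighted $\epsilon$-flexibly $K$-choosable} if every $K$-list assignment $L$ admits a random $L$-coloring $\phi$ with $\Pr(\phi(v)=c)\ge\epsilon$ for all $v$ and all $c\in L(v)$. By linear programming duality, this means that an $\epsilon$-fraction of the weight of any weighted set of requests can be granted~\cite{DNP}. The DP version is defined in the same way. The largest possible value of $\epsilon$ is $\frac1K$, and a distribution attaining it is a \emph{fractional packing} of $L$; see~\cite{CCDK2,CCZ}.

A \emph{packing} of $L$ is a sequence $\phi_1,\dots,\phi_K$ of $L$-colorings such that $\{\phi_1(v),\dots,\phi_K(v)\}=L(v)$ for every $v$. The uniform distribution on a packing is a fractional packing. The \emph{list packing number} $\pack(G)$ is the least $K$ such that every $K$-list assignment of $G$ has a packing. This parameter was suggested by Alon, Fellows, and Hare~\cite{AFH}. Its systematic study began with the following conjecture.

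\begin{conjecture}[Cambie, Cames van Batenburg, Davies, Kang~\cite{CCDK}]\label{conj}
There is a constant $C$ such that $\pack(G)\le C\ch(G)$ for every graph $G$.
\end{conjecture}

The same authors proved three general bounds. Here $\chi_f$ is the fractional chromatic number.

\begin{theorem}[\cite{CCDK}]\label{thm:known}
If $G$ has $n$ vertices, degeneracy $d\ge1$, and maximum degree $\Delta$, then $\pack(G)$ is at most each of $\,2d$, $\,1+\Delta+\ch(G)$, and $(5+o(1))\chi_f(G)\ln n$.
\end{theorem}

Alon~\cite{Alon} showed that a graph of minimum degree $d$ has $\ch\ge(\frac12-o(1))\log_2 d$. We use his theorem in the following form, where $\mad$ denotes maximum average degree.

\begin{theorem}[Alon~\cite{Alon}]\label{thm:alon}
There is a positive integer $c_0$ such that every $k$-choosable graph $G$ satisfies $\mad(G)\le2^{c_0k}$.
\end{theorem}

Theorems~\ref{thm:known} and~\ref{thm:alon} give $\pack(G)\le 2^{O(\ch(G))}$. To our knowledge, no subexponential bound was known, even for fractional packings. Cambie, Cames van Batenburg, and Zhu~\cite{CCZ2} recently singled out Conjecture~\ref{conj} as the most basic problem in the area.

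\subsection{Our results}

Our first result replaces the exponential bound by a quadratic one. In the statements below, $C$ denotes an absolute constant, which we do not try to optimize.

\begin{theorem}\label{thm:quadratic}
Every graph $G$ satisfies $\pack(G)\le C\ch(G)^2$.
\end{theorem}

Our second result replaces the term $\Delta$ in Theorem~\ref{thm:known} by its logarithm.

\begin{theorem}\label{thm:degree}
If $\Delta\ge2$ and $G$ has maximum degree at most $\Delta$, then
\[\pack(G)\le C\bigl(\ch(G)+\log\Delta\bigr).\]
\end{theorem}

If $\Delta(G)\le\mad(G)^r$, then the logarithmic term is $O(r\ch(G))$ by Theorem~\ref{thm:alon}. This gives the conjectured bound whenever the degrees are not extremely unbalanced.

\begin{corollary}\label{cor:regular}
Conjecture~\ref{conj} holds for regular graphs. More generally, if $r\ge1$ and $\Delta(G)\le\mad(G)^r$, then $\pack(G)\le Cr\ch(G)$.
\end{corollary}

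Theorem~\ref{thm:degree} also turns upper bounds on $\ch$ in terms of $\Delta$ into upper bounds on $\pack$. For example, with Johansson's theorem (see~\cite{Molloy}) it gives $\pack(G)=O(\Delta/\log\Delta)$ for triangle-free graphs.

We do not prove a linear bound for all graphs. For fractional packings, we come within a logarithmic factor of one. For flexibility with some positive $\epsilon$, twice as many colors are enough.

\begin{theorem}\label{thm:fractional}
If $k\ge2$ and $K\ge Ck\log k$, then every $k$-choosable graph is weighted $\frac1K$-flexibly $K$-choosable.
\end{theorem}

\begin{theorem}\label{thm:2k}
For each $k\ge2$ there is $\epsilon>0$ such that every $k$-choosable graph is weighted $\epsilon$-flexibly $2k$-choosable, and every DP $k$-colorable graph is weighted $\epsilon$-flexibly DP $2k$-colorable.
\end{theorem}

We outline the proof of the first two theorems. As in~\cite{CCDK}, we view a packing as a perfect matching in a $K\times K$ grid at each vertex, with rows for colors and columns for colorings. Choosability is used in rounds. In each round, every participating vertex offers $k$ cells and receives one of them, and adjacent vertices receive different cells. Each vertex thus plays a Waiter--Client game (see~\cite{BHKL}), which it can win using some rounds that work within rows and others that work within columns. The main difficulty is to divide the cells between these two kinds of rounds, consistently along every edge. A random division fails at a few vertices once the graph is large. In Section~\ref{sec:rounding}, we overcome this with a rounding lemma whose hypotheses do not involve the size of the graph.

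\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\log=\log_2$, and $N[v]=N(v)\cup\{v\}$. A graph is \emph{$b$-degenerate} if its vertices can be ordered so that none is preceded by more than $b$ of its neighbors. Every subgraph of a $k$-choosable graph is $k$-choosable.

Apart from Theorem~\ref{thm:alon} and textbook facts, we use only Hoeffding's inequality~\cite{Hoe}. It states that if $Z$ counts the marked elements in a uniform sample of size $n$ from a finite set, taken with or without replacement, then each of $\Pr(Z\ge\E Z+y)$ and $\Pr(Z\le\E Z-y)$ is at most $e^{-2y^2/n}$ for $y\ge0$.

\section{The Setup}

\subsection{Our framework}

Let $L$ be a $K$-list assignment of $G$. A \emph{cell} is a pair $(c,i)$, where $c$ is a color and $i\in[K]$. It lies in \emph{row} $c$ and \emph{column} $i$. The \emph{grid} of a vertex $v$ is $L(v)\times[K]$. We regard a set of cells as the edge set of a bipartite graph between rows and columns. Reading the cell $(c,i)$ at $v$ as the statement $\phi_i(v)=c$ gives the following.

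\begin{observation}\label{obs:grid}
The assignment $L$ has a packing if and only if the grid of each vertex $v$ contains a perfect matching $M_v$ such that $M_u\cap M_v=\emptyset$ for every edge $uv$.
\end{observation}

Let $m$ be a divisor of $K$, and partition $[K]$ into \emph{zones} $Z_1,\dots,Z_m$ of size $K/m$. The zones are the same for all vertices. A \emph{board of order $n$} is a set of cells $X\times Y$ with $|X|=|Y|=n$. Its \emph{slots} are the sets $\{c\}\times(Y\cap Z_j)$ for $c\in X$ and $j\in[m]$. An \emph{$n$-diagonal} at $v$ is a family of boards $X_1\times Y_1,\dots,X_t\times Y_t$ of order $n$ such that $X_1,\dots,X_t$ partition $L(v)$ and $Y_1,\dots,Y_t$ partition $[K]$.

A set $R$ of cells is \emph{$(\gamma,d)$-dense} on $X\times Y$ if $|R\cap(X'\times Y')|\ge d|X'||Y'|$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\gamma|X|$ and $|Y'|\ge\gamma|Y|$. A pair $(R,S)$ of sets of cells is \emph{$(a,\gamma,d)$-rich} on a board of order $n$ if the following hold:
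\begin{itemize}
\item[(R1)] each zone contains at most $2n/m$ columns of the board;
\item[(R2)] each slot of the board contains at least $an/m$ cells of $R$;
\item[(R3)] each column of the board contains at least $an$ cells of $S$ lying in the board;
\item[(R4)] $R$ is $(\gamma,d)$-dense on the board.
\end{itemize}
A \emph{division} for $G$ assigns to each vertex $v$ two subsets $R_v,S_v$ of its grid so that $R_u\cap S_v=\emptyset$ whenever $u$ and $v$ are adjacent. The cells of $R_v$ will be offered in row rounds, and the cells of $S_v$ in column rounds.

\subsection{Our goal}

Theorems~\ref{thm:quadratic} and~\ref{thm:degree} both follow from one stronger statement.

\begin{theorem}\label{thm:goal}
There is a constant $C$ such that the following holds for all integers $k\ge1$, $0\le b\le k$, and $D\ge2$. Let $G$ be a $k$-choosable graph that is the union of spanning subgraphs $G_1$ and $G_2$, where $\Delta(G_1)\le D$ and $G_2$ is $b$-degenerate. Then
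\[\pack(G)\le C\bigl((b+1)k+\log D\bigr).\]
\end{theorem}

The case $b=0$ is Theorem~\ref{thm:degree}. Theorem~\ref{thm:quadratic} will follow once we have Lemma~\ref{lem:order}.

\subsection{Some lemmas}

For $k\ge2$, let $D_k=2^{c_0k}k^{k+1}$, so that $\log D_k=O(k\log k)$.

\begin{lemma}\label{lem:order}
Let $k\ge2$, and let $G$ be $k$-choosable. There are an ordering of $V(G)$ and, for each vertex $u$, a set $B(u)$ of at most $k-1$ earlier neighbors of $u$, such that every vertex $v$ has at most $D_k$ neighbors $u$ with $v\notin B(u)$.
\end{lemma}
\begin{proof}
For a nonempty set $Y\subseteq V(G)$, let $U$ be the set of vertices outside $Y$ with at least $k$ neighbors in $Y$, and let $Y^+=Y\cup U$. We first bound $|U|$.

Give the vertices of $Y$ pairwise disjoint lists of size $k$. For each $u\in U$, fix $k$ neighbors in $Y$, and form the list of $u$ by taking a uniformly random color from each of their lists, with all choices independent. For a fixed coloring of $Y$, the probability that every $u\in U$ still has an available color is at most $(1-k^{-k})^{|U|}$. Since $G[Y^+]$ is $k$-choosable, some coloring of $Y$ always has this property. Hence $k^{|Y|}\exp(-k^{-k}|U|)\ge1$. It follows that $|U|\le k^k|Y|\ln k$ and $|Y^+|\le k^{k+1}|Y|$.

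By Theorem~\ref{thm:alon}, the degrees in $G[Y^+]$ sum to at most $D_k|Y|$. So some vertex of $Y$ has at most $D_k$ neighbors in $Y^+$. Starting from $Y=V(G)$ and removing such vertices one by one, we obtain an ordering $v_1,v_2,\dots$ in which $v_j$ has at most $D_k$ neighbors in $Y_j^+$, where $Y_j=\{v_1,\dots,v_j\}$.

Let $B(u)$ consist of the first $k-1$ earlier neighbors of $u$, or all of them if there are fewer. Suppose that $u$ is adjacent to $v_j$ and $v_j\notin B(u)$. Then either $u$ precedes $v_j$, or $u$ has $k-1$ neighbors preceding $v_j$. In both cases $u\in Y_j^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic} from Theorem~\ref{thm:goal}]
We may assume that $k=\ch(G)\ge2$. Let $G_2$ consist of the edges $uv$ with $v\in B(u)$, and let $G_1$ consist of all other edges. By Lemma~\ref{lem:order}, $G_2$ is $(k-1)$-degenerate and $\Delta(G_1)\le D_k$. Thus $\pack(G)\le C(k^2+\log D_k)=O(k^2)$.
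\end{proof}

The next lemma is a simple variant of a theorem of Gerke, Kohayakawa, R\"odl, and Steger~\cite{GKRS}. It also holds with rows and columns exchanged. Write $\epsilon(\gamma)=2^{-1-6/\gamma}$, and note that $\epsilon(\gamma)\le\gamma/2$ for $0<\gamma\le1$.

\begin{lemma}\label{lem:sample}
Let $\gamma,d\in(0,1]$, let $R$ be $(\epsilon(\gamma),d)$-dense on $X\times Y$, and let $8/(d\gamma^2)\le n\le|X|/2$. If $X^*$ is a uniformly random $n$-subset of $X$, then with probability at least $1-2^{-n}$, the set $R$ is $(\gamma,d\gamma/16)$-dense on $X^*\times Y$.
\end{lemma}
\begin{proof}
Write $\epsilon=\epsilon(\gamma)$ and $r=\lceil\gamma|Y|/2\rceil$. Generate $X^*$ as a random sequence of $n$ distinct rows. Fix $s\ge\gamma n$ positions in this sequence, and reveal the rows in these positions one at a time. The \emph{load} of a column is the number of its cells of $R$ in revealed rows.

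Before each step, let $Y'$ be the set of $r$ columns with smallest load, breaking ties by a fixed rule. The step is \emph{good} if the new row has at least $d|Y'|$ cells of $R$ in the columns of $Y'$. By density, fewer than $\epsilon|X|$ rows violate this. So each step is good with conditional probability at least $1-2\epsilon$. The probability that fewer than $s/2$ steps are good is at most $2^s(2\epsilon)^{s/2}\le4^{-n}$. Hence, with probability at least $1-2^{-n}$, at least half of the steps are good for every choice of positions.

Assume this, consider one choice of positions, and let $h$ be the $r$th smallest final load. A column has load at most $h$ whenever it belongs to $Y'$, so its load increases at most $h+1$ times while it is in $Y'$. Therefore $(h+1)|Y|\ge sdr/2\ge sd\gamma|Y|/4$. As $sd\gamma\ge8$, this gives $h\ge sd\gamma/8$. Fewer than $\gamma|Y|/2$ columns have load below $h$. Thus any set of at least $\gamma|Y|$ columns has average load at least $h/2\ge sd\gamma/16$.
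\end{proof}

\section{Independent sets in bipartite graphs}\label{sec:rounding}

A division corresponds to an independent set in an auxiliary bipartite graph. We will find this set by minimizing a potential function. The first lemma supplies a direction in which the potential has negative second derivative.

\subsection{A spectral lemma}

Let $\Gamma$ be a nonempty bipartite graph with positive edge weights and no isolated vertices. Let $w_v$ be the total weight of the edges at $v$, and let $w(X)=\sum_{v\in X}w_v$. For real functions on $V(\Gamma)$, define $\langle f,h\rangle=\sum_vw_vf(v)h(v)$ and $\|f\|^2=\langle f,f\rangle$. Products of functions are pointwise.

Let $P$ be the transition matrix of the weighted random walk on $\Gamma$. It is self-adjoint, with eigenvalues in $[-1,1]$. Hence the quadratic forms
\[\cE(f)=\langle f,(I-P)f\rangle\qquad\text{and}\qquad\cQ(f)=\|f\|^2-\|Pf\|^2\]
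are positive semidefinite, and
\begin{equation}\label{eq:forms}
\cQ(f)\le2\cE(f),\qquad\|(I-P)f\|^2\le2\cE(f).
\end{equation}
A \emph{signing} is a proper coloring $\sigma:V(\Gamma)\to\{-1,1\}$. Every signing satisfies $P(\sigma f)=-\sigma Pf$. In a uniformly random signing, the signs have mean zero, and different components are independent.

\begin{lemma}\label{lem:spectral}
Let $0<\kappa\le1$, $\beta\ge1/\kappa$, and $\epsilon=\kappa/(2000\beta)$. Let $\mathcal P$ be a partition of $V(\Gamma)$, and let $\cB$ be a positive semidefinite quadratic form. Suppose that the following hold:
\begin{itemize}
\item $w(p\cap\Omega)\le\epsilon w(p)$ for every $p\in\mathcal P$ and every component $\Omega$ of $\Gamma$;
\item $\cB(f)\le\beta\|f\|^2$ and $\E\,\cB(\sigma f)\le\frac1{32}\|f\|^2$ for every $f$, where $\sigma$ is a uniformly random signing.
\end{itemize}
Then there is a function $\xi$ such that $\eta=(I-P)\xi$ satisfies $\sum_{v\in p}w_v\eta(v)=0$ for every $p\in\mathcal P$, and
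\[\cQ(\xi)+\kappa\cB(\eta)-\kappa\|\eta\|^2<0.\]
\end{lemma}
\begin{proof}
Let $W$ be the space of functions that are constant on each part of $\mathcal P$, and let $\Pi$ be the orthogonal projection onto $W$. By independence of the components and the Cauchy--Schwarz inequality, every $f$ satisfies
\begin{equation}\label{eq:projection}
\E\|\Pi(\sigma f)\|^2=\sum_{p\in\mathcal P}\frac1{w(p)}\sum_\Omega\E\Bigl(\sum_{v\in p\cap\Omega}w_v\sigma(v)f(v)\Bigr)^2\le\epsilon\|f\|^2.
\end{equation}

Choose an orthonormal basis $\theta_1,\theta_2,\dots$ of $W$ with $\langle\theta_i,(I-P)\theta_j\rangle=0$ for $i\ne j$. Order it so that the numbers $\lambda_j=\cE(\theta_j)$ are nondecreasing. Let $\tau=\kappa/16$, and let $r$ be the number of indices $j$ with $\lambda_j\le\tau$. Since $W$ contains the constant functions, $r\ge1$.

Choose $i\in[r]$ uniformly at random, independently of $\sigma$, and define
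\[\xi_0=\sigma\theta_i,\qquad\eta_0=(I-P)\xi_0=\sigma(I+P)\theta_i.\]
We have $\cQ(\xi_0)=\cQ(\theta_i)$ and $2\ge\|(I+P)\theta_i\|\ge\langle\theta_i,(I+P)\theta_i\rangle\ge2-\tau$. Consequently,
\begin{equation}\label{eq:main-term}
\cQ(\xi_0)\le2\tau,\qquad\|\eta_0\|^2\ge2,\qquad\E\,\cB(\eta_0)\le\tfrac18.
\end{equation}

We now correct $\xi_0$ so that the linear conditions hold. Let
\[\zeta=\sum_{j:\lambda_j>0}\frac{\langle\eta_0,\theta_j\rangle}{\lambda_j}\,\theta_j,\qquad\xi=\xi_0-\zeta,\qquad\eta=(I-P)\xi.\]
If $\lambda_j>0$, then $\langle\eta,\theta_j\rangle=0$ by the choice of $\zeta$. If $\lambda_j=0$, then $(I-P)\theta_j=0$ by~\eqref{eq:forms}, and again $\langle\eta,\theta_j\rangle=0$. Thus $\eta$ is orthogonal to $W$, as required.

Next we estimate $\cE(\zeta)=\sum_{j:\lambda_j>0}\langle\eta_0,\theta_j\rangle^2/\lambda_j$. By~\eqref{eq:projection}, the terms with $j>r$ have total expectation at most $\E\|\Pi\eta_0\|^2/\tau\le4\epsilon/\tau$. For $j\le r$, we use the identity $\langle\eta_0,\theta_j\rangle=\langle\theta_i,\sigma(I-P)\theta_j\rangle$. Averaging over $i$ and applying~\eqref{eq:projection} and~\eqref{eq:forms} gives
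\[\E\langle\eta_0,\theta_j\rangle^2\le\frac1r\,\E\bigl\|\Pi\bigl(\sigma(I-P)\theta_j\bigr)\bigr\|^2\le\frac{2\epsilon\lambda_j}r.\]
Altogether, $\E\,\cE(\zeta)\le4\epsilon/\tau+2\epsilon\le96\epsilon/\kappa$.

Every positive semidefinite form $F$ satisfies $F(f+h)\le2F(f)+2F(h)$. With~\eqref{eq:forms} and~\eqref{eq:main-term}, this yields
\[\cQ(\xi)\le4\tau+4\cE(\zeta),\qquad\cB(\eta)\le2\cB(\eta_0)+4\beta\cE(\zeta),\qquad\|\eta\|^2\ge1-2\cE(\zeta).\]
Since $\kappa\le1\le\kappa\beta$, we conclude that
\[\E\bigl[\cQ(\xi)+\kappa\cB(\eta)-\kappa\|\eta\|^2\bigr]\le\frac\kappa4+\frac\kappa4-\kappa+10\kappa\beta\cdot\frac{96\epsilon}\kappa=-\frac\kappa2+960\beta\epsilon<0.\]
Some outcome of $i$ and $\sigma$ therefore gives the desired function.
\end{proof}

\subsection{A rounding lemma}

A \emph{test system} consists of a bipartite graph $\Gamma$ and the following data. The set $V(\Gamma)$ is partitioned into \emph{teams}, and each team $p$ is partitioned into $g_p$ \emph{groups}. Each group has a family of subsets, called its \emph{tests}. Finally, each vertex has a \emph{label}, subject to three rules:
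\begin{itemize}
\item adjacent vertices have the same label;
\item the vertices of a test have distinct labels;
\item no label occurs in two groups of the same team.
\end{itemize}
A set $J\subseteq V(\Gamma)$ \emph{serves} a group if $|J\cap T|\ge|T|/64$ for every test $T$ of that group.

\begin{lemma}\label{lem:rounding}
For every $\delta\in(0,1)$ there is $C_0\ge1$ with the following property. Let $1\le N\le q$, and consider a test system with $\Delta(\Gamma)\le2^N$. Suppose that for each team $p$ there are numbers $q_p\in[1,q]$ and $\ell_p$ such that every group of $p$ has at most $2^{q_p}$ tests, all of size at least $\ell_p$, and
\begin{equation}\label{eq:sizes}
\ell_p\ge C_0q_p,\qquad g_p\ell_p\ge C_0Nq.
\end{equation}
Then some independent set of $\Gamma$ serves all but at most $\delta g_p$ groups of every team $p$.
\end{lemma}

As in the partial coloring method of Beck and Fiala~\cite{BF}, we move a fractional solution in a direction that preserves the constraints until some variable can be fixed. Here the constraints are nonlinear, and Lemma~\ref{lem:spectral} controls the second-order terms.

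\begin{proof}
Let $\kappa=1/N$, $A=8\ln(5/\delta)$, and $C_0=128\cdot16000\,Ae^{8A}/\delta$.

A \emph{state} consists of a set $U\subseteq V(\Gamma)$, a vector $x\in\mathbb R^U$, and a set of \emph{abandoned} groups. A vertex of $U$ is \emph{safe} if it is isolated in $\Gamma[U]$, and \emph{live} otherwise. For a live vertex $v$, let
\[z_v=x_v-\ln\sum_{u\in U:\,uv\in E(\Gamma)}e^{x_u},\]
and let the \emph{score} $s_v$ be the point of $[\frac18,8]$ nearest to $e^{\kappa z_v}$. Safe vertices have score $8$, and vertices outside $U$ have score $\frac18$. Write $\bar s_T$ for the average score on a test $T$.

A test $T$ is \emph{open} if it contains fewer than $|T|/64$ safe vertices. A group is \emph{pending} if it has an open test and is not abandoned. A team $p$ is \emph{unfinished} if more than $\delta g_p$ of its groups have an open test. The safe vertices form an independent set, so it suffices to find a state with no unfinished team.

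For a group $Q$ of a team $p$, define
\[f_Q=\Bigl(\sum_{T\text{ an open test of }Q}\exp\bigl(Aq_p(\tfrac38-\bar s_T)\bigr)\Bigr)^{1/q_p}.\]
Let $F_p$ be the number of abandoned groups of $p$ plus the sum of $f_Q$ over the pending groups of $p$. A state is \emph{admissible} if $F_p<\delta g_p/2$ for every unfinished team $p$. In an admissible state, every unfinished team $p$ has more than $\delta g_p/2$ pending groups.

The state with $U=V(\Gamma)$, $x=0$, and no abandoned group is admissible. Indeed, all its scores are at least $(2^N)^{-\kappa}=\frac12$, so $f_Q\le2e^{-A/8}<\delta/2$ for all $Q$.

Choose an admissible state that minimizes $|U|$ and, subject to this, has the most abandoned groups. Suppose for a contradiction that some team is unfinished. From now on we fix $U$ and the abandoned groups. Let $\cX$ be the set of all $x$ for which the state is admissible. Each $F_p$ is continuous in $x$, so $\cX$ is open.

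\begin{claim}\label{cl:interior}
Let $x\in\cX$. Then $\frac18<e^{\kappa z_v}<8$ for each live vertex $v$, and $|x_u-x_v|\le N\ln8$ for each edge $uv$ of $\Gamma[U]$. Moreover, $e^{-8A}\le f_Q<1$ for each pending group $Q$ of an unfinished team.
\end{claim}
\begin{proof}
If $e^{\kappa z_v}\le\frac18$, remove $v$ from $U$. No score decreases, and safe vertices stay safe. The new state is therefore admissible, contrary to the choice of $U$. So $z_v>-N\ln8$ for all live $v$. If $uv$ is an edge of $\Gamma[U]$, then $z_v\le x_v-x_u\le-z_u$. This gives the remaining bounds on $z$ and $x$.

If $f_Q\ge1$, then abandoning $Q$ keeps the state admissible, again a contradiction. The lower bound on $f_Q$ holds because $Q$ has an open test and all scores are at most $8$.
\end{proof}

Define the \emph{potential} on $\cX$ by
\[\Phi=\sum_{p\text{ unfinished}}\frac1{\delta g_p/2-F_p}.\]
Adding a constant to $x$ on a component of $\Gamma[U]$ changes no score. If we require $x$ to vanish at one vertex of each component, then the sublevel sets of $\Phi$ are bounded by Claim~\ref{cl:interior}. They are also closed, since $\Phi\le y$ forces $F_p\le\delta g_p/2-1/y$ for each unfinished $p$. Hence $\Phi$ attains its minimum at some $x\in\cX$, which we now fix. By Claim~\ref{cl:interior}, we have $s_v=e^{\kappa z_v}$ for all live $v$ near this point, so $\Phi$ is a smooth function of the variables $z_v$.

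Call a test \emph{active} if it is an open test of a pending group of an unfinished team. For an active test $T$ of a group $Q$ in a team $p$, and a function $h$ on the live vertices, put
\[\mu_p=(\delta g_p/2-F_p)^{-2},\qquad\pi_T=f_Q^{-q_p}\exp\bigl(Aq_p(\tfrac38-\bar s_T)\bigr),\qquad c_T=A\kappa\mu_pf_Q\pi_T,\]
\[M_T(h)=\frac1{|T|}\sum_{v\in T\text{ live}}s_vh(v).\]
The numbers $\pi_T$ sum to $1$ over the open tests of $Q$. Since $f_Q<1$, we have $\bar s_T>\frac38$. The safe vertices contribute at most $\frac18$ to $\bar s_T$, and so do the vertices outside $U$. Thus
\begin{equation}\label{eq:live-mass}
\tfrac18\le M_T(1)\le8.
\end{equation}
For live $v$, let $w_v=-\partial\Phi/\partial z_v$, where the $z_v$ are treated as independent variables. The chain rule gives
\begin{equation}\label{eq:w}
w_v=s_v\sum_{\text{active }T\ni v}\frac{c_T}{|T|},\qquad\text{and so}\qquad\sum_vw_vh(v)=\sum_{\text{active }T}c_TM_T(h).
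\end{equation}

Let $P$ be the random walk on the live vertices in which each edge $uv$ of $\Gamma[U]$ has weight $e^{x_u+x_v}$. The Jacobian of $z$ with respect to the live coordinates of $x$ is $I-P$. As the gradient of $\Phi$ vanishes at $x$, we have $wP=w$. So on each component, $w$ is a nonnegative multiple of the weighted degree.

Let $\Gamma'$ be the union of the components on which $w$ is positive. By~\eqref{eq:w}, its vertices are exactly the live vertices of active tests. By~\eqref{eq:live-mass}, it meets exactly the unfinished teams, so it is nonempty. Rescale the edge weights on each component of $\Gamma'$ so that the weighted degrees equal $w$; this does not change $P$. Let $\mathcal P$ be the partition of $V(\Gamma')$ given by the teams, and define
\[\cB(h)=\sum_{\text{active }T}Aq_{p(T)}c_TM_T(h)^2,\]
where $p(T)$ is the team containing $T$.

\begin{claim}\label{cl:hyp}
The hypotheses of Lemma~\ref{lem:spectral} hold for $\Gamma'$, $\mathcal P$, and $\cB$ with $\beta=8Aq$.
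\end{claim}
\begin{proof}
Clearly $\beta\ge N=1/\kappa$. By Cauchy--Schwarz and~\eqref{eq:live-mass}, $M_T(h)^2\le8M_T(h^2)$. Hence $\cB(h)\le\beta\|h\|^2$ by~\eqref{eq:w}.

All vertices of a component have the same label, so the live vertices of a test lie in distinct components. Therefore $\E M_T(\sigma h)^2\le8M_T(h^2)/\ell_{p(T)}$. By~\eqref{eq:sizes},
\[\E\,\cB(\sigma h)\le\frac{8A}{C_0}\|h\|^2\le\frac1{32}\|h\|^2.\]

Finally, let $p$ be an unfinished team and $\Omega$ a component of $\Gamma'$. Then $\Omega$ meets at most one group of $p$, and meets each test at most once. Since $f_Q<1$ for the pending groups of $p$, \eqref{eq:w} gives $w(p\cap\Omega)\le8A\kappa\mu_p/\ell_p$. On the other hand, $p$ has more than $\delta g_p/2$ pending groups. By Claim~\ref{cl:interior} and~\eqref{eq:live-mass}, its total weight satisfies $w(p)\ge A\kappa\mu_p\,\delta g_pe^{-8A}/16$. Thus
\[\frac{w(p\cap\Omega)}{w(p)}\le\frac{128e^{8A}}{\delta g_p\ell_p}\le\frac1{16000ANq}=\frac\kappa{2000\beta}.\qedhere\]
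\end{proof}

Take $\xi$ and $\eta$ from Lemma~\ref{lem:spectral}, and extend them by zero outside $\Gamma'$. We compute the second derivative of $\Phi(x+t\xi)$ at $t=0$. Along this line, $z'=\eta$ and $z''=(P\xi)^2-P(\xi^2)$. Since $wP=w$, the term involving $z''$ is
\[-\sum_vw_vz_v''=\|\xi\|^2-\|P\xi\|^2=\cQ(\xi).\]

The other term is the second derivative of $\Phi$ along the line $z+t\eta$. We denote derivatives along this line by dots. For each unfinished team $p$, we have $\mu_p\dot F_p=-\sum_{v\in p}w_v\eta(v)=0$. Hence $\ddot\Phi=\sum_p\mu_p\ddot F_p$. The first two derivatives of $\bar s_T$ are $\kappa M_T(\eta)$ and $\kappa^2M_T(\eta^2)$. So for a pending group $Q$ of $p$,
\[\frac{\ddot f_Q}{f_Q}=-A\kappa^2\sum_T\pi_TM_T(\eta^2)+A^2\kappa^2q_p\sum_T\pi_TM_T(\eta)^2-A^2\kappa^2(q_p-1)\Bigl(\sum_T\pi_TM_T(\eta)\Bigr)^2,\]
where the sums run over the open tests of $Q$. The last term is nonpositive. Multiplying by $\mu_pf_Q$, summing, and using~\eqref{eq:w}, we get $\ddot\Phi\le-\kappa\|\eta\|^2+\kappa\cB(\eta)$. Therefore
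\[\frac{d^2}{dt^2}\Phi(x+t\xi)\Big|_{t=0}\le\cQ(\xi)+\kappa\cB(\eta)-\kappa\|\eta\|^2<0.\]
This is impossible at a minimum of $\Phi$, and the lemma follows.
\end{proof}

\section{Constructing the packing}

\subsection{Dividing the cells}

Asking every row and every column to win a share of its $K$ cells is a list coloring problem on a bipartite graph. Alon and Krivelevich~\cite{AK} conjectured that lists of logarithmic size suffice to color bipartite graphs, but Yu and Yu~\cite{YY} recently disproved this. We instead let a few rows and columns fail near each vertex, and repair them afterward.

\begin{lemma}\label{lem:division}
For every $\gamma\in(0,1)$ and integer $m\ge1$, there is $C_1$ with the following property. Let $D\ge2$, let $\Delta(G)\le D$, and let $L$ be a $K$-list assignment of $G$, where $m$ divides $K$ and $K\ge C_1\log D$. Then $G$ has a division in which each pair $(R_v,S_v)$ is $(\frac1{128},\gamma,\frac1{128})$-rich on the grid of $v$.
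\end{lemma}
\begin{proof}
Let $\delta=\gamma/(128m)$, take $C_0$ from Lemma~\ref{lem:rounding}, and let $N=\log(m(D+2)^2)$. Choose $C_1$ so that $K\ge C_1\log D$ implies $K\ge2C_0mN/\gamma^2$.

We build a test system whose vertices are called \emph{tokens}. Every token has an \emph{owner} $u\in V(G)$, a \emph{type} $R$ or $S$, and a label, which is a cell of the grid of $u$. For each $v\in V(G)$, we create three teams from new tokens.
\begin{itemize}
\item The \emph{row team} has one group for each $c\in L(v)$. This group contains an $R$-token with owner $u$ and label $(c,i)$ for each $u\in N[v]$ with $c\in L(u)$ and each $i\in[K]$. For each such $u$ and each zone $Z_j$, the tokens with owner $u$ and $i\in Z_j$ form a test.
\item The \emph{column team} has one group for each $i\in[K]$. This group contains an $S$-token with owner $u$ and label $(c,i)$ for each $u\in N[v]$ and each $c\in L(u)$. For each such $u$, the tokens with owner $u$ form a test.
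\item The \emph{rectangle team} has a single group. It contains an $R$-token with owner $v$ for each cell of the grid of $v$. Its tests correspond to the subsets $X\times Y$ of the grid with $|X|,|Y|\ge\gamma K$.
\end{itemize}
Join an $R$-token to an $S$-token when they have the same label and their owners are adjacent in $G$. The three rules for labels hold. At most $D+2$ tokens share an owner, a type, and a label, so the maximum degree is at most $D(D+2)\le2^N$.

Put $q=2K$. For row and column teams we have $g_p=K$, and we take $q_p=N$ and $\ell_p=K/m$. For rectangle teams we have $g_p=1$, and we take $q_p=2K$ and $\ell_p=\gamma^2K^2$. Our lower bound on $K$ gives $N\le q$ and~\eqref{eq:sizes}. Let $J$ be the independent set from Lemma~\ref{lem:rounding}.

Let $R_v^0$ and $S_v^0$ be the sets of labels of the $R$-tokens and the $S$-tokens in $J$ with owner $v$. These sets form a division. Since $\delta<1$, the group of every rectangle team is served, so $R^0_v$ is $(\gamma,\frac1{64})$-dense on the grid of $v$.

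Call a row $c\in L(u)$ \emph{weak at $u$} if one of its slots has fewer than $K/(64m)$ cells of $R_u^0$. Call a column \emph{weak at $u$} if it has fewer than $K/64$ cells of $S_u^0$. Let $X_v\subseteq L(v)$ and $Y_v\subseteq[K]$ be the sets of rows and columns that are weak at some vertex of $N[v]$. Their members correspond to unserved groups of the row team and the column team of $v$. Hence $|X_v|,|Y_v|\le\delta K$. Define subsets of the grid of $v$ by
\begin{align*}
R_v&=\{(c,i): i\notin Y_v,\text{ and either }(c,i)\in R_v^0\text{ or row $c$ is weak at }v\},\\
S_v&=\{(c,i): c\notin X_v,\text{ and either }(c,i)\in S_v^0\text{ or column $i$ is weak at }v\}.
\end{align*}

Suppose that $uv\in E(G)$ and $(c,i)\in R_u\cap S_v$. Row $c$ is not weak at $u$, since $c\in L(v)\setminus X_v$. Column $i$ is not weak at $v$, since $i\notin Y_u$. Thus $(c,i)\in R_u^0\cap S_v^0$, which is impossible. So the new sets form a division.

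Condition (R1) is trivial. Every slot has at least $K/(64m)-\delta K\ge K/(128m)$ cells of $R_v$, and every column has at least $K/64-\delta K\ge K/128$ cells of $S_v$. If $|X|,|Y|\ge\gamma K$, then
\[|R_v\cap(X\times Y)|\ge|X||Y|/64-\delta K|X|\ge|X||Y|/128.\]
This proves (R2)--(R4).
\end{proof}

\subsection{The procedure}

We now turn a division into a packing. The row rounds are guided by a weight function in the style of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lemma}\label{lem:procedure}
Let $a=\frac1{512}$, $\gamma=a^2/4$, $d\in(0,1]$, and $\lambda=d\gamma/4$. Let $m\ge3/(\lambda\gamma)$ and $n\ge2mk/(a\lambda)$. Let $L$ be a $K$-list assignment of a $k$-choosable graph $G$. Suppose that there are a division for $G$ and an $n$-diagonal at each vertex $v$ such that $(R_v,S_v)$ is $(a,\gamma,d)$-rich on every board of this diagonal. Then $L$ has a packing.
\end{lemma}
\begin{proof}
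In a \emph{round}, each participating vertex offers $k$ cells. We treat the offers as lists. By $k$-choosability, we can give each participant one of its offered cells so that adjacent participants receive different cells. We hold the following rounds.
\begin{enumerate}
\item For each color $c$ and each $j\in[m]$, in any order, there is a \emph{row round}. Every vertex $v$ with $c\in L(v)$ offers cells of $R_v\cap(\{c\}\times Z_j)$.
\item Then, for $i=1,\dots,K$, there is a \emph{column round}. Every vertex $v$ offers cells of $S_v$ in column $i$.
\end{enumerate}
Adjacent vertices never receive the same cell. Indeed, each cell belongs to only one round of each kind, and $R_u\cap S_v=\emptyset$ for adjacent $u$ and $v$.

By Observation~\ref{obs:grid}, it suffices to show that each vertex can ensure that the cells it receives contain a perfect matching of each of its boards. Each round concerns at most one board of a given vertex. So we fix a vertex $v$ and one of its boards, and consider only the rows, columns, and cells of this board. Let $H$ be the set of cells received so far.

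\begin{claim}\label{cl:expand}
The vertex $v$ can ensure that after the row rounds, every set $X$ of rows with $1\le|X|\le(1-\gamma)n$ has more than $|X|$ neighbors in $H$.
\end{claim}
\begin{proof}
For a slot $s$, let $A_s$ be the set of columns of the cells of $R_v$ in $s$. By (R1) and (R2), $an/m\le|A_s|\le2n/m$.

Consider all pairs $(X,Y)$ of a set of rows and a set of columns with $1\le|X|=|Y|\le(1-\gamma)n$. The \emph{weight} of such a pair is $0$ if $H$ has a cell with row in $X$ and column outside $Y$. Otherwise its weight is
\[\prod_se^{\lambda}\frac{|A_s\cap Y|}{|A_s|},\]
where $s$ ranges over the slots in the rows of $X$ whose round has not yet been held.

We first show that the total weight is initially less than $1$. Let $x=|X|$. Suppose that $x<\gamma n$. By the inequality of arithmetic and geometric means, each row of $X$ contributes a factor of at most
\[\prod_{j=1}^m\frac{2m|Y\cap Z_j|}{an}\le\Bigl(\frac{2x}{an}\Bigr)^m\le\Bigl(\frac xn\Bigr)^{m/2}.\]
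There are at most $(en/x)^{2x}$ pairs of size $x$. As $m\ge6$, their total weight is at most $(e^2x/n)^x\le4^{-x}$. The sum over all such $x$ is at most $\frac13$.

Now suppose that $x\ge\gamma n$. By (R4), the slots in the rows of $X$ satisfy $\sum_s|A_s\setminus Y|\ge d\gamma xn$. Also $|A_s\cap Y|/|A_s|\le\exp(-m|A_s\setminus Y|/(2n))$. So the weight of the pair is at most
\[\exp(\lambda mx-d\gamma mx/2)=e^{-\lambda mx}\le e^{-3n}.\]
There are at most $4^n$ such pairs, so together they weigh less than $\frac14$.

Next we show that $v$ can keep the total weight from increasing. Consider the round of a slot $s$ in row $c$. Only pairs with $c\in X$ are affected. Let $W$ be their total weight, and let $W_y$ be their new total weight if $v$ receives $(c,y)$. The average of $W_y$ over $y\in A_s$ is $e^{-\lambda}W$. By Markov's inequality, the number of $y\in A_s$ with $W_y\le W$ is at least
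\[(1-e^{-\lambda})|A_s|\ge\frac{\lambda an}{2m}\ge k.\]
The vertex $v$ offers $k$ of these cells.

After the last row round, every weight is $0$ or $1$, and the total is less than $1$. So every weight is $0$, which proves the claim.
\end{proof}

During the column rounds, we maintain a matching in $H$ that covers every column whose round has been held. Consider the round of column $i$, and let $H'$ be $H$ with column $i$ deleted. Augmenting a matching never uncovers a vertex, so $H'$ has a maximum matching $M$ that covers all earlier columns.

There are $n$ rows and only $n-1$ columns in $H'$, so $M$ misses some row. Let $X$ be the set of rows reachable from uncovered rows by $M$-alternating paths in $H'$, including the uncovered rows themselves. As $M$ is maximum, every neighbor of $X$ in $H'$ is matched to a row of $X$. Hence $X$ has fewer than $|X|$ neighbors in $H'$, and at most $|X|$ neighbors in $H$. Claim~\ref{cl:expand} now gives $|X|>(1-\gamma)n$.

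By (R3), column $i$ has at least $(a-\gamma)n\ge k$ cells of $S_v$ in the rows of $X$. The vertex $v$ offers $k$ of them, and receives some cell $(c,i)$. Switching $M$ along an alternating path to $c$ uncovers row $c$ and keeps the same columns covered. Adding $(c,i)$ then gives a matching that also covers column $i$. After the last column round, we have a perfect matching of the board.
\end{proof}

\subsection{Edges outside the subgraph of bounded degree}

Lemmas~\ref{lem:division} and~\ref{lem:procedure} with $n=K$ already prove Theorem~\ref{thm:degree}. It remains to handle the $b$-degenerate graph $G_2$. Cambie, Cames van Batenburg, and Zhu~\cite{CCZ2} showed, by splitting lists along a degeneracy ordering, that $\pack(G)\le2b\,\pack(G_1)$ for $b\ge1$. With Theorem~\ref{thm:degree} and Lemma~\ref{lem:order}, this gives $\pack(G)=O(k^2\log k)$. We use a random version of their splitting. Applying it after the division has been chosen saves the logarithm.

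\begin{proof}[Proof of Theorem~\ref{thm:goal}]
With $\epsilon(\cdot)$ as in Lemma~\ref{lem:sample}, define the absolute constants
\begin{gather*}
a=\tfrac1{512},\qquad\gamma=a^2/4,\qquad\gamma_1=\epsilon(\gamma),\qquad\gamma_0=\epsilon(\gamma_1),\\
d=2^{-16}\gamma\gamma_1,\qquad\lambda=d\gamma/4,\qquad m=\lceil3/(\lambda\gamma)\rceil.
\end{gather*}
Let $C_1$ be given by Lemma~\ref{lem:division} for $\gamma_0$ and $m$. Let $C_2\ge2m/(a\lambda)$ be a sufficiently large absolute constant, and let $t=\lceil256m/\gamma_0\rceil(b+1)$. Let $n$ be the least multiple of $m$ with $n\ge C_2k$ and $tn\ge C_1\log D$. Put $K=tn$, so that $K=O((b+1)k+\log D)$. We show that every $K$-list assignment $L$ of $G$ has a packing.

By Lemma~\ref{lem:division}, $G_1$ has a division in which every pair $(R_v,S_v)$ is $(\frac1{128},\gamma_0,\frac1{128})$-rich on the grid of $v$. Order $V(G)$ so that each vertex has at most $b$ earlier neighbors in $G_2$. In this order, we choose an $n$-diagonal at each vertex $v$ and shrink $R_v$ and $S_v$. Let $W_v$ denote the union of the boards chosen at $v$.

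When we reach $v$, we first delete from $R_v$ and $S_v$ all cells of $W_u$, for each earlier neighbor $u$ of $v$ in $G_2$. This removes at most $bn\le\gamma_0K/(256m)$ cells from each row and each column. So the pair remains $(\frac1{256},\gamma_0,\frac1{256})$-rich on the grid of $v$.

Now choose independent, uniformly random ordered partitions $X_1,\dots,X_t$ of $L(v)$ and $Y_1,\dots,Y_t$ of $[K]$ into sets of size $n$. We estimate the probability that the pair is not $(a,\gamma,d)$-rich on a given board $X_s\times Y_s$.

Conditions (R1)--(R3) consist of at most $3mn$ inequalities. Condition on $X_s$ for (R1) and (R2), and on $Y_s$ for (R3). Each inequality can then fail only if a hypergeometric variable deviates from its mean, in a specified direction, by at least $n/(512m)$. For (R4), apply Lemma~\ref{lem:sample} to the rows and then to the columns. With probability at least $1-2^{1-n}$, the set $R_v$ is $(\gamma_1,2^{-12}\gamma_1)$-dense on $X_s\times[K]$ and $(\gamma,d)$-dense on $X_s\times Y_s$. By Hoeffding's inequality, the probability that some board fails is at most
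\[t\Bigl(3mn\,e^{-2n/(512m)^2}+2^{1-n}\Bigr).\]
Since $b\le k\le n$, we have $t=O(n)$, so this is less than $1$ when $C_2$ is large. Fix partitions for which no board fails, and replace $R_v$ and $S_v$ by their intersections with $W_v$.

The final sets still form a division for $G_1$. If $uv\in E(G_2)$ and $u$ precedes $v$, then $R_u\cup S_u\subseteq W_u$, while $R_v\cup S_v$ is disjoint from $W_u$. Hence they form a division for $G$, and Lemma~\ref{lem:procedure} gives a packing of $L$.
\end{proof}

\section{Flexibility}

For the last two theorems we need only Lemma~\ref{lem:order}. In both proofs, we take the sets $B(u)$ from that lemma and fix a proper coloring $\psi:V(G)\to[k]$. A neighbor $u$ of $v$ is a \emph{guard} of $v$ if $v\notin B(u)$. Each vertex has at most $D_k$ guards.

\subsection{Fractional packings}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Let $L$ be a $K$-list assignment, and let $n=\lfloor K/4\rfloor$. If $C$ is large, then $n\ge4k$ and $e^{-n/8}\le1/(8kD_k)$.

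We must show that the constant vector $\frac1K$ is a convex combination of the indicator vectors of $L$-colorings. By the separating hyperplane theorem, it suffices to find, for any real weights $w(v,c)$, an $L$-coloring $\phi$ with
\begin{equation}\label{eq:dual}
\sum_vw(v,\phi(v))\ge\frac1K\sum_v\sum_{c\in L(v)}w(v,c).
\end{equation}
Order each list by nonincreasing weight, and let $L_j(v)$ consist of the first $j$ colors of $L(v)$. We construct a random $L$-coloring $\phi$ with $\Pr(\phi(v)\in L_j(v))\ge j/K$ for all $v$ and all $j\in[K]$. Then the expected weight of $\phi(v)$ is at least the average weight on $L(v)$, and so some outcome satisfies~\eqref{eq:dual}.

Give each color an independent random \emph{mark}. The mark is $0$ with probability $\frac12$, and equals each element of $[k]$ with probability $\frac1{2k}$. A vertex $u$ is \emph{poor} if fewer than $k$ colors of $L_n(u)$ have mark $0$. By Hoeffding's inequality, this has probability at most $e^{-n/8}$. So each vertex has a poor guard with probability at most $\frac1{8k}$.

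If $v$ has no poor guard and some color of $L_n(v)$ has mark $\psi(v)$, give $v$ the first such color. This partial coloring is proper, because adjacent vertices use colors with different marks.

Let $u$ be an uncolored vertex. If $u$ is not poor, then the colors of $L_n(u)$ with mark $0$ are available. If $u$ is poor, then all its colored neighbors lie in $B(u)$. In both cases at least $k$ colors of $L_n(u)$ are available. Since $G$ is $k$-choosable, the partial coloring extends to a coloring $\phi$ with $\phi(v)\in L_n(v)$ for all $v$.

For $j>n$, we have $\Pr(\phi(v)\in L_j(v))=1$. For $1\le j\le n$,
\[\Pr(\phi(v)\in L_j(v))\ge1-\Bigl(1-\frac1{2k}\Bigr)^j-\frac1{8k}\ge\min\Bigl\{\frac j{4k},\frac12\Bigr\}-\frac1{8k}\ge\min\Bigl\{\frac j{8k},\frac14\Bigr\}\ge\frac jK.\qedhere\]
\end{proof}

\subsection{Lists of size $2k$}

The idea of letting every vertex give up one random color is due to Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP}. Lemma~\ref{lem:order} allows us to use it with no bound on the degrees.

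\begin{proof}[Proof of Theorem~\ref{thm:2k}]
Consider a $2k$-list assignment or a $2k$-cover of $G$. In the first case, colors at adjacent vertices conflict when they are equal. In both cases $G$ is $k$-choosable, and a color conflicts with at most one color at each neighbor.

Independently and uniformly, choose $j\in[k]$ and a color $c_v\in L(v)$ for each vertex $v$. Give $v$ the color $c_v$ if $\psi(v)=j$ and, for every guard $u$ of $v$, no color of $L(u)\setminus\{c_u\}$ conflicts with $c_v$. The colored vertices form an independent set. Each vertex receives each color of its list with probability at least $\epsilon=k^{-1}(2k)^{-D_k-1}$.

An uncolored vertex $u$ loses at most the color $c_u$ and one further color for each vertex of $B(u)$. Thus it keeps at least $k$ colors. By the hypothesis on $G$, the partial coloring extends to all vertices.
\end{proof}

\end{document}
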